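# A sharp almost-no-hair theorem for static ultracompact objects without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost-no-hair results assert that a static horizonless body with bounded curvature must resemble a Schwarzschild black hole when its surface redshift is large. The available arguments are perturbative, or follow leading divergences within the axisymmetric class. We prove a nonperturbative theorem with no spatial symmetry and no restriction on the genus of the surface, assuming that the equipotentials are connected. Let $\epsilon$ be the surface lapse, $m$ the mass and $L^2/m^4$ a bound on the Kretschmann scalar. If $\epsilon L$ is below a universal constant, the whole exterior is close to Schwarzschild and every dimensionless Geroch multipole of order $\ell\ge2$ is $O(\epsilon^2L)$. The multipoles also obey an explicit sum rule, which the Zipoy–Voorhees metrics saturate. For the quadrupole we obtain a bound that holds for every $L$ and involves only the curvature at the surface.

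## 1. Introduction

Israel's theorem [1] singles out the Schwarzschild metric among static vacuum black holes, and its proof depends on the presence of a regular horizon. Ultracompact objects have instead a surface of large but finite redshift. It has been proposed that a bound on the curvature can then take over the role of horizon regularity.

García-Moreno [2, Chapter 5], reporting work with Barceló, Carballo-Rubio and Garay [3], examines this proposal for static axisymmetric fields. The analysis follows the leading curvature divergence of lenticular, ring-like and spheroidal Weyl sources, and concludes that the hair must fade in the black hole limit. Earlier studies [4, 5] estimated how fast it fades, but started from a geometry already close to Schwarzschild.

Here we derive that closeness from the field equations. We remove both axisymmetry and the perturbative assumption, and we determine the optimal rate and the optimal constant. The main tool is a quantity that is monotone along the equipotentials. It is of order $\epsilon^4$ at the surface and controls the squares of the multipoles at infinity.

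Section 2 states the results and Section 3 introduces the monotone quantity. The theorems are proved in Section 4, and their sharpness in Section 5. Section 6 compares them with the literature and Section 7 concludes. The Appendix contains the interior elliptic estimates.

**Notation and conventions.** We set $G=1$ and the speed of light to one. The Laplacian is $\Delta$ and the Hessian is $\nabla\nabla$. We write $X*Y$ for a linear combination of contractions of $X\otimes Y$ with universal coefficients. The letters $C,c$ denote positive constants independent of the solution, of $\epsilon$ and of $L$. As in [4], $\epsilon$ is the lapse itself; the parameter called $\epsilon$ in [2] is its square.

## 2. Static exteriors: assumptions and results

Outside the body the metric is $-V^2dt^2+g$, where $(\Sigma,g)$ is a connected 3-manifold and

$$V\,\mathrm{Ric}_g=\nabla\nabla V,\qquad \Delta_gV=0 .$$

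The Kretschmann scalar is $\mathcal K=8|\mathrm{Ric}_g|^2$. We assume the following.

- **(A1)** $\Sigma$ has a smooth compact boundary $S$ and consists of a compact set and one end. There $g_{ij}=(1+2m/r)\delta_{ij}+O_2(r^{-1-\alpha})$ and $V=1-m/r+O_2(r^{-1-\alpha})$, with $\alpha>0$.
- **(A2)** $V=\epsilon$ on $S$, with $0<\epsilon\le 1/10$.
- **(A3)** The regular level sets of $V$, including $S$, are connected.

Critical points of $V$ and equipotentials of any genus are allowed. Assumption (A3) is automatic when $\Sigma$ is diffeomorphic to the exterior of a connected closed surface in $\mathbb R^3$. Indeed, $\{V>v\}$ and $\{V<v\}$ are then connected by the maximum principle. If $\{V=v\}$ had two components, some loop would cross one of them exactly once, which is impossible in $\mathbb R^3$.

Let $\kappa=|\nabla V|_g$. Hopf's lemma gives $\kappa>0$ on $S$, and the flux of $\nabla V$ through every regular equipotential is $4\pi m>0$. We write $\langle\cdot\rangle$ for the average over an equipotential with the probability measure $\kappa\,dA_g/4\pi m$. The *curvature excess* of the surface is

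$$\mathcal E=m^4\langle\mathcal K\rangle_S-\tfrac34(1-\epsilon^2)^6 .$$

It vanishes for Schwarzschild, and we will see that it is never negative.

Let $\nu_{a_1\dots a_\ell}$ be the Geroch multipole tensors [6], in the mass-centered gauge. We encode them in the dimensionless spherical harmonics

$$\bar M_\ell(n)=\frac{\nu_{a_1\dots a_\ell}\,n^{a_1}\cdots n^{a_\ell}}{\ell!\,m^{\ell+1}},\qquad q_\ell=\|\bar M_\ell\|,$$

where $\|\cdot\|$ is the root mean square over the unit sphere. In axisymmetry $q_\ell^2=M_\ell^2/[(2\ell+1)m^{2\ell+2}]$, with $M_\ell$ the usual scalar moments.

**Theorem 1.** *There are universal constants $c,C,C_\ell$ with the following property. Assume (A1)–(A3), and suppose that $\mathcal K\le L^2/m^4$ on $\Sigma$, with $L\ge1$ and $\epsilon L\le c$.*

*(i) All equipotentials are regular spheres. There is a diffeomorphism $\Sigma\cong[\epsilon,1)\times\mathbb S^2$, with first component $V$, under which $g$ lies everywhere within a factor $1\pm C\epsilon^{4/3}L$ of the spatial Schwarzschild metric of mass $m$.*

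*(ii) For every $\ell\ge2$,*

$$q_\ell\le C_\ell\,\epsilon^2\sqrt{\mathcal E}\le C_\ell\,\epsilon^2L .$$

*(iii) For every $N\ge2$ and $\eta>0$ there is $c(N,\eta)>0$ such that $\epsilon L\le c(N,\eta)$ implies*

$$\sum_{\ell=2}^N w_\ell\,q_\ell^2\le(16+\eta)\,\epsilon^4\mathcal E,\qquad w_\ell=\frac{(\ell-1)\ell(\ell+1)}{\ell+2}\left[\frac{(2\ell+1)!!}{(\ell+1)!}\right]^2. \tag{1}$$

*The power $\epsilon^2$ in (ii) is optimal for every even $\ell$, and the number 16 in (iii) cannot be lowered.*

For example, an axisymmetric quadrupole obeys $|M_2|/m^3\le(\sqrt{128/15}+o(1))\,\epsilon^2\sqrt{\mathcal E}$ as $\epsilon L\to0$. Part (i) shows that a toroidal surface requires $m^2\sqrt{\mathcal K}\ge c/\epsilon$ somewhere in the exterior.

The second result has no smallness condition.

**Theorem 2.** *Assume (A1)–(A3), and suppose that $\mathcal K\le L^2/m^4$ on $S$ only, with $L\ge1$. Put $\tau=\epsilon\sqrt L$. Then*

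$$q_2\le C\,(\tau^{1/2}+\tau^2).$$

*If $\tau\log(1/\epsilon)\le c$, then $q_2\le C\tau$.*

For a limiting curvature $\mathcal K\le\ell_*^{-4}$ with $\ell_*\le m$, the parameter is $\tau=\epsilon m/\ell_*$.

## 3. Revisiting Israel's identities at finite redshift

### 3.1 Two conformal metrics

Following Agostiniani and Mazzieri [10], we introduce

$$\varphi=\log\frac{1+V}{1-V},\quad x=\cosh\varphi,\quad \gamma=\frac{(1-V^2)^2}{4m^2}\,g,\quad P=|\nabla\varphi|_\gamma=\frac{4m\kappa}{(1-V^2)^2}.$$

For Schwarzschild, $P=1$ and $\gamma$ is the cylinder $\gamma_0=d\varphi^2+d\Omega^2$. Unmarked geometric objects now refer to $\gamma$, and $\varphi_0,x_0$ are the values on $S$. The conformal transformation rules give $\Delta\varphi=0$ and

$$T:=\nabla\nabla\varphi=\sinh\varphi\left[\mathrm{Ric}_g+\frac{2(3\,dV\otimes dV-\kappa^2g)}{1-V^2}\right], \tag{2}$$

$$\mathrm{Ric}=\coth\varphi\;T+P^2\gamma-d\varphi\otimes d\varphi . \tag{3}$$

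Orthonormal components of a 2-tensor acquire a factor $4m^2/(1-V^2)^2$ in passing from $g$ to $\gamma$. The average becomes $\langle u\rangle=\frac1{4\pi}\int uP\,dA$. The critical set $\{P=0\}$ has zero volume, by analyticity.

To reach infinity we use $\rho=e^{-2\varphi}$ and $\hat g=\rho\gamma$. We rely on the following known facts [6–8], in the form given in [9, Section 2 and Lemma 3.3]. Since $m\neq0$, both $\hat g$ and $\rho$ extend analytically to a point $i$ at infinity, where $\rho=0$, $d\rho=0$ and $\hat\nabla\hat\nabla\rho=2\hat g$. The tensor $s=\mathrm{Ric}_{\hat g}$ is trace-free and divergence-free, and

$$\hat\nabla\hat\nabla\rho=2P^2\hat g-\rho(1-\rho)s,\qquad d(P^2)=-\tfrac12(1-\rho)\,s(\hat\nabla\rho,\cdot),\qquad (1-\rho)\hat\nabla_{[a}s_{b]c}=\hat\nabla\rho*s . \tag{4}$$

For a $\hat g$-unit vector $n$ at $i$, the multipoles are

$$\bar M_\ell(n)=-\frac{1}{2^{\ell+1}\ell!}\,\mathrm{STF}\big(\hat\nabla^{\ell-2}s\big)(n,\dots,n)+\cdots . \tag{5}$$

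Here STF is the symmetric trace-free part. The omitted terms are universal polynomials, at least quadratic, in $s$ and its derivatives at $i$. They vanish for $\ell=2$.

The two metrics are related by

$$s=\frac{2T}{1-\rho},\qquad |s|_{\hat g}=\frac{2|T|}{\rho(1-\rho)},\qquad|\hat\nabla\rho|_{\hat g}^2=4\rho P^2. \tag{6}$$

In particular, at infinity $P\to1$, $|T|=O(e^{-2\varphi})$, and the equipotentials become unit spheres in the metric $\gamma$.

### 3.2 A monotone quantity

On a regular equipotential let $\nu=\nabla\varphi/P$. Let $k$ be the second fundamental form, $\mathring k$ its trace-free part, $H=-\partial_\nu\log P$ its trace, and $D$ the tangential derivative. Then

$$|T|^2=P^2\big(H^2+|k|^2+2|D\log P|^2\big).$$

With $\mathcal Lu=\sinh\varphi\,\mathrm{div}(\nabla u/\sinh\varphi)$, Bochner's formula and (3) give $\mathcal LP^2=2|T|^2$. Where $P>0$ it follows that

$$\mathcal LP=P\big(|k|^2+|D\log P|^2\big),\qquad \mathcal L\sqrt P=\tfrac12\sqrt P\big(|\mathring k|^2+\tfrac12|D\log P|^2\big).$$

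For smooth $u$ and regular values of $x$, the divergence theorem yields

$$\frac{d\langle u\rangle}{dx}=\frac{1}{4\pi\sinh\varphi}\int\partial_\nu u\,dA,\qquad \left[\frac{d\langle u\rangle}{dx}\right]_{x'}^{x''}=\frac1{4\pi}\int_{x'<x<x''}\frac{\mathcal Lu}{\sinh\varphi}\,dv . \tag{7}$$

The increment of $\langle u\rangle$ between two regular levels is $\frac1{4\pi}\int\nabla u\cdot\nabla\varphi\,dv$, so $\langle u\rangle$ is absolutely continuous also across critical values. Hence $\mathcal Lu\ge0$ makes $\langle u\rangle$ a convex function of $x$.

This applies to $P^2$, to $u_\tau=(P^2+\tau^2)^{1/2}$ for any $\tau>0$, and to $u_\tau^{1/2}$. They are smooth, they are convex increasing functions of $\sqrt P$, and they attain their minimum where $P=0$. Letting $\tau\to0$, we see that $\langle\sqrt P\rangle$, $\langle P\rangle$ and $\langle P^2\rangle$ are convex. They tend to 1 at infinity, so they are nonincreasing and at least 1. Setting $f=\langle P\rangle-1$, we get in particular

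$$\big\langle(\sqrt P-1)^2\big\rangle\le f . \tag{8}$$

With $f'$ the right derivative, define

$$\mathcal D(x)=(x^2-1)\,(f-xf')\ \ge 0,\qquad \mathcal D_0=\mathcal D(x_0).$$

**Proposition 3.** *The function $\mathcal D$ is nonincreasing, and*

$$\int_{x_0}^\infty\frac{x\,dx}{4\pi}\int|\nabla\log P|^2dA\ \le\ \mathcal D_0\ \le\ \frac{16\,\epsilon^4\,\mathcal E}{(1-\epsilon^2)^8\,\min_SP^3}. \tag{9}$$

*Proof.* On regular equipotentials put

$$A=\frac1{8\pi}\int H^2dA,\qquad B=\frac1{4\pi}\int|\mathring k|^2dA,\qquad Z=\frac1{4\pi}\int|D\log P|^2dA .$$

Apply (7) to $u_\tau$ and use Fatou's lemma as $\tau\to0$. In the sense of measures,

$$(x^2-1)f''\ge A+B+Z. \tag{10}$$

By (3) and the Gauss equation, twice the Gauss curvature equals $2P^2-2\coth\varphi\,\partial_\nu P+\frac12H^2-|\mathring k|^2$. The Euler characteristic is at most 2 by (A3), so Gauss–Bonnet gives

$$2(f-xf')\le B-A. \tag{11}$$

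The term $B$ cancels when we combine the two inequalities:

$$\mathcal D'=2x(f-xf')-x(x^2-1)f''\le-x\,(2A+Z).$$

This proves monotonicity and the first inequality in (9).

For the second, decompose $\mathrm{Ric}_g$ on $S$ into its normal component $R_{nn}$, a mixed part, and a trace-free tangential part $\mathring R$. Since $g$ is scalar-flat, $\mathcal K\ge8|\mathring R|^2+12R_{nn}^2$. Because $\langle P^2\rangle$ is nonincreasing, $\langle T_{\nu\nu}\rangle\le0$. By (2) this says

$$\langle-R_{nn}\rangle\ge\frac{4\langle\kappa^2\rangle}{1-\epsilon^2}\ge\frac{(1-\epsilon^2)^3}{4m^2}.$$

Therefore $\mathcal E\ge8m^4\langle|\mathring R|^2\rangle\ge0$. Finally, (11) and (2), with $\sinh\varphi_0=2\epsilon/(1-\epsilon^2)$, give

$$\mathcal D_0\le\tfrac12\sinh^2\!\varphi_0\,B=\frac{128\,\epsilon^4m^4}{(1-\epsilon^2)^8}\big\langle|\mathring R|^2P^{-3}\big\rangle. \qquad\blacksquare$$

Put $x_1=2x_0-1$ and $\mathcal D_1=\mathcal D(x_1)\le\mathcal D_0$. For $x\ge x_1$ we have $-f'\le\mathcal D_1/[x(x^2-1)]$. We integrate this inequality, and also use it in (10) together with $|T|^2\le3P^2(|k|^2+|D\log P|^2)$. Whenever $\cosh\varphi'\ge x_1$, this gives

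$$f(\cosh\varphi')\le\mathcal D_1\log\coth\varphi',\qquad \int_{\varphi>\varphi'}\frac{|T|^2}{P\sinh\varphi}\,dv\le\frac{12\pi\,\mathcal D_1}{\cosh\varphi'\,\sinh^2\varphi'}. \tag{12}$$

## 4. Curvature-induced bounds

Inequality (9) already displays the rate $\epsilon^4$, but it contains $\min_SP$. A curvature bound does not obviously exclude pits or necks in which the surface gravity is very small. We first estimate $\mathcal D_1$ without any lower bound on $P$, and then use that estimate to exclude such regions.

### 4.1 Bounds from the curvature at the surface

**Lemma 4.** *Under the hypotheses of Theorem 2, $P^2\le2L$ on $\Sigma$ and $\mathcal D_1\le C\tau$. If $\tau\log(1/\epsilon)\le c$, then $\mathcal D_1\le C\tau^2$.*

*Proof.* If $\sup P>1$, the maximum principle for $P^2$ places the maximum on $S$, at a point where $T_{\nu\nu}=\partial_\nu P\le0$. There (2) gives $4\kappa^2\le|R_{nn}|\le L/(\sqrt8\,m^2)$, so $P^2\le2L$. Equation (2) also gives $-\partial_\nu P\le2L\sinh\varphi_0$ on all of $S$.

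Let $J=f(x_0)-f(x_1)$ and note that $x_1-x_0\le3\epsilon^2$. Convexity of $\langle u_\tau\rangle$ and (7) give

$$J\le6\epsilon^2L\,\langle1/u_\tau\rangle_S+\sup_x\,\langle u_\tau-P\rangle .$$

Since $u_\tau\ge\tau$ and $u_\tau-P\le\tau$, we get $J\le7\tau$.

For a finer bound, observe that by (8) the set $\{P<1/4\}$ has measure at most $4f(x_0)$ on each equipotential. Outside that set, $1/u_\tau\le4$ and $u_\tau-P\le2\tau^2$. Hence

$$J\le C\big(\tau^2+\tau f(x_0)\big).$$

Convexity of $f$ gives $-f'(x_1)\le J/(x_1-x_0)$, so

$$\mathcal D_1\le C\big(\epsilon^2f(x_0)+J\big).$$

With $f(x_0)\le\sqrt{2L}$ and $J\le7\tau$, this proves $\mathcal D_1\le C\tau$. The finer bound, with $\epsilon^2\le\tau$, gives $\mathcal D_1\le C(\tau^2+\tau f(x_0))$. By (12),

$$f(x_0)=J+f(x_1)\le C\log(1/\epsilon)\,\big(\tau^2+\tau f(x_0)\big).$$

If $\tau\log(1/\epsilon)$ is small, the last term can be absorbed. Then $f(x_0)\le C\tau$, and $\mathcal D_1\le C\tau^2$. $\blacksquare$

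**Proof of Theorem 2.** In this proof, norms of $s$ refer to $\hat g$. Appendix A.3 shows that on $\{\varphi\ge1\}$, for every $\eta>0$,

$$\hat\Delta\,(|s|^2+\eta)^{1/4}\ge-C\,(P^2+|s|)\,|s|^{1/2}. \tag{13}$$

The function $e^\varphi=\rho^{-1/2}$ is a Green function of $\hat g$ with pole at $i$. Let $\zeta(\varphi)$ be a cutoff equal to 0 for $\varphi\le1$ and to 1 for $\varphi\ge2$. Away from $i$ we have $\hat\Delta(\zeta e^\varphi)=e^{3\varphi}P^2(\zeta''+\zeta')$. Testing (13) against $\zeta e^\varphi$ and letting $\eta\to0$, we obtain

$$|s(i)|^{1/2}\le C\int_{\varphi\ge1}e^\varphi(P^2+|s|)|s|^{1/2}d\hat v\le C\int_1^\infty\Big\langle e^{-\varphi}|T|^{1/2}+e^\varphi|T|^{3/2}P^{-2}\Big\rangle\,d\varphi .$$

The last step uses (6) and the coarea formula.

On each slab $j\le\varphi\le j+1$ with $j\ge1$, (12) gives

$$\int\langle|T|^2P^{-3}\rangle\,d\varphi\le Ce^{-2j}\mathcal D_1,\qquad \langle P\rangle\le1+\mathcal D_1 .$$

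Write $|T|^{1/2}=(|T|^2P^{-3})^{1/4}P^{3/4}$ and $|T|^{3/2}P^{-2}=(|T|^2P^{-3})^{3/4}P^{1/4}$. By Hölder's inequality, the slab contributes at most $Ce^{-j/2}\mathcal D_1^{1/4}(1+\mathcal D_1)^{3/4}$. Summing over $j$ and using (5),

$$q_2\le C\,\mathcal D_1^{1/2}(1+\mathcal D_1)^{3/2}.$$

Lemma 4 completes the proof. $\blacksquare$

### 4.2 Bounds on the geometry

We now assume the hypotheses of Theorem 1. Since $\tau\le\sqrt{c\epsilon}$, Lemma 4 gives $\mathcal D_1\le C\epsilon^2L$. Put

$$b=P\coth\varphi,\qquad\omega=b^2+\coth\varphi\,|T| .$$

We use two interior estimates, proved in Appendices A.1 and A.2.

**Lemma 5.** *If $P\le P_0$ on $\{\varphi\ge\varphi_*\}$, with $\varphi_*\ge\varphi_0$, then $|T|\le CP_0^2/d$ there, where $d=\min(\varphi-\varphi_*,1)$.*

**Lemma 6.** *Let $\varphi(z)\ge4\varphi_0$ and $r\le1$. Suppose that $\omega\le(100r)^{-2}$ on $B_{10r}(z)$ and that $\mathrm{vol}\,B_r(z)\ge c_1r^3$. Then*

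$$|T(z)|\le\frac{C(c_1)\sqrt{\mathcal D_1}}{r^2\cosh\varphi(z)} .$$

For $\varphi\le1$ we use (2) and the curvature bound. For $\varphi\ge1$ we use Lemma 5 with $P_0^2=2L$. Together they give

$$|T|\le C_0L\tanh\varphi\quad\text{on }\Sigma. \tag{14}$$

Define

$$I(\varphi_*)=\int_{\varphi_*}^\infty\max_{\{\varphi=v\}}|T|\;dv .$$

This function is continuous and tends to zero at infinity.

Suppose that $I=I(\varphi_*)\le1/10$. Along the flow of $\nabla\varphi/P^2$ we have $|\partial_\varphi P^2|\le2|T|$. The induced metrics $\sigma$ of the equipotentials evolve by $\partial_\varphi\sigma=2T/P^2$, with $T$ restricted to the equipotential. Integrating inwards from infinity, we find no critical points in $\{\varphi\ge\varphi_*\}$, and in flow coordinates

$$|P^2-1|\le2I,\qquad e^{-3I}\gamma_0\le\gamma\le e^{3I}\gamma_0 . \tag{15}$$

Every ball of radius $r\le1$ centered in this region therefore has volume at least $c_1r^3$, with $c_1$ universal.

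Fix $a>0$ with $C_0a^2\le1/10$, and let $\varphi_a=a/\sqrt L$. For small $c$ we have $\varphi_a\ge4\varphi_0$. If $\varphi_*\ge\varphi_a$ and $I(\varphi_*)\le1/10$, two radii satisfy the hypotheses of Lemma 6 at every point $z$ with $\varphi(z)>\varphi_*$.

- **A small universal multiple of $d(z)$.** Here $P\le2$, so $d$ is comparable to $d(z)$ on the ball. Lemma 5 gives $\omega\le C/d(z)^2$.
- **A small universal multiple of $L^{-1/2}$.** At $z$ we have $b\le C\sqrt L$. By (14), $|\nabla b|\le C_0L+b^2$ everywhere. Hence $b\le C\sqrt L$ and $\omega\le CL$ on a ball of that size, even where it extends below the level $\varphi_*$.

Lemma 6 now gives $|T|\le C\sqrt{\mathcal D_1}\min(L,d^{-2})/\cosh\varphi$. Integrating,

$$I(\varphi_*)\le C\sqrt{\mathcal D_1L}\le C\epsilon L\le\tfrac1{20}$$

if $c$ is small. By continuity, $I(\varphi_a)\le1/20$. By (14), the layer below $\varphi_a$ contributes at most $C_0a^2/2\le1/20$. Thus $I(\varphi_0)\le1/10$, and (15) holds on all of $\Sigma$.

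In particular $P^2\ge4/5$ on $S$, so (9) gives $\mathcal D_0\le C\epsilon^4L^2$. Taking $\varphi_*=\varphi_0$ and the first of the two radii, we obtain

$$|T|\le\frac{C\sqrt{\mathcal D_0}}{\min(\varphi,1)^2\cosh\varphi}\qquad(\varphi\ge4\varphi_0). \tag{16}$$

Using (14) below $\varphi=\epsilon^{2/3}$ and (16) above it, we get $I(\varphi_0)\le C\epsilon^{4/3}L$. With (15), this proves part (i). Returning once more to (9),

$$\mathcal D_0\le16\,(1+C\epsilon^{4/3}L)\,\epsilon^4\mathcal E. \tag{17}$$

### 4.3 Bounds on the multipoles

By (15), $\hat g$ is uniformly equivalent to the flat metric of a ball with radial coordinate $|y|=e^{-\varphi}$. Fix $\rho_1<1$, and take $\epsilon$ small enough that $\{\rho\le\rho_1\}\subset\{\varphi\ge4\varphi_0\}$. On this set, (6) and (16) give $|s|\le C\sqrt{\mathcal D_0}/|y|$. Hence $\int|s|^2d\hat v\le C\mathcal D_0$.

By Appendix A.3, $\hat\Delta|s|^2\ge-C(1+|s|)|s|^2$. The potential $1+|s|$ is bounded in $L^2$, and $2>3/2$. The De Giorgi–Moser local maximum principle [17, Theorem 4.1] therefore gives $|s|^2\le C\mathcal D_0$ on any smaller ball. Appendix A.4 then yields, for every $j\ge0$ and $\rho_2<\rho_1$,

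$$\sup_{\rho\le\rho_2}|\hat\nabla^js|\le C(j,\rho_1,\rho_2)\sqrt{\mathcal D_0}. \tag{18}$$

Take $\rho_1=e^{-2}$ and $\rho_2=e^{-4}$. Equations (5), (17) and (18) prove part (ii).

**The sum rule.** Consider any sequence of solutions with $\epsilon L\to0$. By (17), it suffices to prove

$$\limsup\ \mathcal D_0^{-1}\sum_{\ell=2}^Nw_\ell q_\ell^2\le1 .$$

We may assume $\mathcal D_0>0$, since otherwise the multipoles vanish by (18).

We have $\mathcal D_0\to0$. By (4), (15), (18) and Cheeger–Gromov compactness, a subsequence of the metrics $\hat g$ converges smoothly on compact sets to the flat unit ball, with $\rho\to|y|^2$. Along a further subsequence,

$$s/\sqrt{\mathcal D_0}\to\dot s,\qquad(P-1)/\sqrt{\mathcal D_0}\to p$$

smoothly on compact sets, including the center. The equation $\mathcal LP^2=2|T|^2$ and the second equation in (4) become

$$(x^2-1)\,\partial_x^2p+\Delta_{\mathbb S^2}p=0,\qquad 2\,y\cdot\partial p=-(1-|y|^2)\,\dot s(y,y). \tag{19}$$

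Let $\ell\ge2$ and $\lambda=\ell(\ell+1)$. Since $p$ is bounded at $y=0$, its component of degree $\ell$ is $a_\ell(n)\,U_\ell(x)$. Here $a_\ell$ is a spherical harmonic and, in terms of the Legendre function of the second kind,

$$U_\ell=-(x^2-1)\,\mathsf Q_\ell'(x),\qquad U_\ell(1)=1,\qquad U_\ell\sim\frac{(\ell+1)!}{(2\ell+1)!!}\,x^{-\ell}\quad(x\to\infty).$$

Let $|y|^\ell Y_\ell(n)$ be the harmonic part of the degree-$\ell$ Taylor term of $p$. The second equation in (19) gives

$$2\ell\,Y_\ell=-\frac{1}{(\ell-2)!}\,\mathrm{STF}(\partial^{\ell-2}\dot s)(n,\dots,n).$$

The nonlinear terms in (5) are $O(\mathcal D_0)$, so $\bar M_\ell/\sqrt{\mathcal D_0}\to Y_\ell/[2^\ell(\ell-1)]$. Since $|y|\sim1/(2x)$, we conclude that

$$a_\ell=(\ell-1)\frac{(2\ell+1)!!}{(\ell+1)!}\,\lim\frac{\bar M_\ell}{\sqrt{\mathcal D_0}}. \tag{20}$$

Now divide the first inequality in (9) by $\mathcal D_0$ and pass to the limit on compact subsets of $1<x<\infty$. This gives

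$$\sum_{\ell\ge2}\|a_\ell\|^2\int_1^\infty x\big[(x^2-1)U_\ell'^2+\lambda U_\ell^2\big]dx\le1 .$$

Because $(x^2-1)U_\ell''=\lambda U_\ell$, the integrand is minus the derivative of

$$\frac{\lambda}{\lambda-2}\Big(xU_\ell-\tfrac12(x^2-1)U_\ell'\Big)^2-\tfrac14(x^2-1)^2U_\ell'^2 .$$

This expression tends to $\lambda/(\lambda-2)$ at $x=1$ and to zero at infinity. Therefore

$$\sum_{\ell\ge2}\frac{\ell(\ell+1)}{(\ell-1)(\ell+2)}\,\|a_\ell\|^2\le1. \tag{21}$$

By (20), the terms of this sum are $\lim w_\ell q_\ell^2/\mathcal D_0$. This proves part (iii).

## 5. An example in detail: the Zipoy–Voorhees metrics

The remaining assertions of Theorem 1 concern optimality. Consider the exact vacuum solutions [19] with deformation parameter $\delta$. Put

$$W=\sinh^2\xi+\sin^2\theta,\qquad R=W/\sinh^2\xi .$$

In our variables they read

$$V=\tanh^\delta(\xi/2),\qquad\gamma=\frac{\sinh^2\xi}{\delta^2\sinh^2\varphi}\Big[R^{1-\delta^2}(d\xi^2+d\theta^2)+\sin^2\theta\,d\phi^2\Big].$$

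Since $d\varphi/\sinh\varphi=\delta\,d\xi/\sinh\xi$, we have

$$P=\delta^2\,\frac{\sinh^2\varphi}{\sinh^2\xi}\,R^{(\delta^2-1)/2}.$$

The averaging measure is exactly $\sin\theta\,d\theta\,d\phi/4\pi$.

Choose $\delta=1+\epsilon^2$ and cut the solution at $V=\epsilon$, which corresponds to $\xi_0=2\epsilon(1+o(1))$. Assumptions (A1)–(A3) hold.

**The curvature.** As $\epsilon\to0$, both $P$ and $\gamma_{\xi\xi}$ tend uniformly to 1 on $\xi\ge\xi_0$. Up to the common factor $P\gamma_{\xi\xi}^{-1/2}$, the orthonormal components of the trace-free tensor $T$ are given by

$$T_{\theta\theta}-T_{\phi\phi}=(\delta^2-1)\coth\xi\,\frac{\sin^2\theta}{W},\qquad T_{\nu\theta}=(\delta^2-1)\frac{\sin\theta\cos\theta}{W},$$

$$T_{\nu\nu}=\frac{2(\delta\cosh\varphi-\cosh\xi)}{\sinh\xi}-(\delta^2-1)\coth\xi\,\frac{\sin^2\theta}{W}.$$

For $\xi_0\le\xi\le2$ all of them are $O(\epsilon^2/\xi)$, so $|T|\le C\sinh\varphi$ there. Farther out, Lemma 5 gives $|T|\le C$. By (2), $m^4\mathcal K$ is bounded on $\Sigma$ independently of $\epsilon$. The family therefore satisfies the hypotheses of Theorem 1 with a fixed $L$.

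On $S$, for fixed $0<\theta<\pi$, the three expressions above divided by $\sinh\varphi_0$ tend to $1/2$, $0$ and $0$, respectively. Equation (2) then gives $m^4|\mathring R|^2\to1/128$ and $m^2R_{nn}\to-1/4$, while the mixed components tend to zero. By dominated convergence,

$$\mathcal E\to1/16 .$$

**The multipoles.** Since $\mathcal D_0\le C\epsilon^4$, the derivation of (20) applies with $\epsilon^2$ in place of $\sqrt{\mathcal D_0}$. The explicit formula for $P$ gives

$$\lim\frac{P-1}{\epsilon^2}=\log(x^2-\cos^2\theta)+(\text{a function of }x).$$

Hence the $a_\ell$ are the Legendre components of $\log\sin^2\theta$. They vanish for odd $\ell$, and for even $\ell\ge2$,

$$a_\ell=-\frac{2(2\ell+1)}{\ell(\ell+1)}\,\mathsf P_\ell(\cos\theta).$$

Every even multipole is thus of exact order $\epsilon^2$. For instance, $M_2/m^3\sim-\frac23\epsilon^2$, in agreement with the known value $-\frac13(1-\delta^{-2})$. The full sum telescopes:

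$$\sum_{\ell\ge2}w_\ell\lim\frac{q_\ell^2}{\epsilon^4}=\sum_{\ell=2,4,\dots}\left[\frac{2}{(\ell-1)\ell}-\frac{2}{(\ell+1)(\ell+2)}\right]=1=16\lim\mathcal E .$$

No number smaller than 16 can therefore work in (1) for all $N$. The quadrupole alone supplies $5/6$ of the total. This completes the proof of Theorem 1. $\blacksquare$

## 6. Interplay with previous results in the literature

The analysis of [2, 3] requires axisymmetry and treats each type of Weyl source through its leading singular behavior. Theorem 1 covers lenticular, toroidal and spheroidal bodies at once, together with shapes that have no symmetry. It turns the conclusion that the hair fades into inequalities valid at finite $\epsilon$.

The scaling $\epsilon^2L$ was anticipated perturbatively. Barceló, Carballo-Rubio and Liberati [4] obtained it as an order-of-magnitude estimate, assuming nearly round equipotentials. Raposo, Pani and Emparan [5] conjectured, from an axisymmetric multipole expansion, that moments not induced by spin vanish at least linearly in a compactness parameter of order $\epsilon^2$. Theorem 1(ii) proves the static case of this law under (A1)–(A3) and a curvature bound on the exterior. We are not aware of earlier counterparts of Theorem 1(i), of the sum rule (1), or of Theorem 2.

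Several of our tools are borrowed. Relations (10) and (11) are the ingredients of Israel's proof [1]. The cylindrical metric and the monotonicity of averages of powers of $P$ come from [10], and are closely related to Robinson's identity [11, 12]. Gauss–Bonnet on the level sets of harmonic functions also underlies recent work on scalar curvature [13, 14]. What produces the optimal rate here is the particular combination $\mathcal D$, whose weight $x^2-1$ supplies a second factor of $\epsilon^2$ at the surface.

## 7. Conclusions and discussion

For a single static body, bounded curvature and a sufficiently small surface lapse force the whole exterior to be close to Schwarzschild. Once $\epsilon L$ is small, the remaining hair is limited by one number: the excess of the mean Kretschmann scalar over its Schwarzschild value at the same redshift. Nothing has been assumed about the interior.

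The results have some limitations. We have not computed the constants $c$, $C$ and $C_\ell$, and we do not claim that the threshold $\epsilon L\le c$ or the exponents in Theorems 1(i) and 2 are optimal. Connectedness of the equipotentials is needed in (11), so systems of several bodies are not covered. Rotating objects also remain open, and the logarithmic decay found in [5] suggests that their rate will be different.

## Appendix: Interior estimates

Consider the algebraic curvature tensor whose Ricci part is $P^2\gamma-d\varphi\otimes d\varphi$. It is that of a cylinder with axis $\nabla\varphi$, so it annihilates $\nabla\varphi$. By (3) and the Ricci identity, both $\nabla^aT_{ab}$ and $\nabla_{[a}T_{b]c}$ therefore have the form $\coth\varphi\,\nabla\varphi*T$. Taking one more derivative and commuting, we obtain

$$\Delta|T|^2\ge|\nabla T|^2-C\omega|T|^2,\qquad|\mathrm{Ric}|\le C\omega. \tag{22}$$

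### A.1 Proof of Lemma 5

We use Bernstein's method, as in [15]. Let $u=(P^2+16P_0^2)|T|^2$. We have

$$\Delta P^2\ge2|T|^2-2P_0^2\coth\varphi\,|T|,$$

$$2\big|\nabla P^2\cdot\nabla|T|^2\big|\le8P_0|T|^2|\nabla T|\le|T|^4+16P_0^2|\nabla T|^2 .$$

With (22) and Young's inequality, these give

$$\Delta u\ge|T|^4-CP_0^2\,\omega|T|^2\ge cP_0^{-4}u^2-CP_0^8\coth^4\varphi .$$

Given a point $z$, let $d=d(z)$. Choose a cutoff $\zeta(\varphi)$ equal to 1 at $z$ and supported in $|\varphi-\varphi(z)|\le d/2$. Because $\varphi$ is harmonic, we can arrange $|\Delta\zeta|+|\nabla\zeta|^2/\zeta\le CP_0^2/d^2$. On the support, $\coth\varphi\le C/d$. At a maximum of $\zeta u$ we find

$$cP_0^{-4}\,\zeta u^2\le CP_0^2\,u/d^2+CP_0^8/d^4 .$$

Thus $\zeta u\le CP_0^6/d^2$, and $|T(z)|\le CP_0^2/d$. $\blacksquare$

### A.2 Proof of Lemma 6

We use the mean value inequality of Li and Schoen [16] in the following form. Suppose that $\mathrm{Ric}\ge-K/r^2$, $u\ge0$ and $\Delta u\ge-Ku/r^2$ on a relatively compact interior ball $B_{10r}(z)$. Then $u(z)$ is at most $C(K)$ times the mean of $u$ over $B_r(z)$. The zeroth-order term is reduced to the subharmonic case by considering $ue^{\sqrt K\,t/r}$ on the product with a line.

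On $B_{10r}(z)$ we have $|\nabla\log\sinh\varphi|=b\le1/(100r)$, so $\sinh\varphi$ differs from its value at $z$ by at most a factor $e^{1/10}$. Since $\varphi(z)\ge4\varphi_0$, the ball lies in $\{x>x_1\}$. Moreover $P\le\tanh\varphi/(100r)$ on it, so (12) gives

$$\int_{B_r(z)}|T|^2dv\le\frac{C\,\mathcal D_1}{r\cosh^2\varphi(z)} .$$

By (22), the mean value inequality applies to $|T|^2$, and the lemma follows. $\blacksquare$

### A.3 The equation for $s$

Here all operations refer to $\hat g$, and constants may depend on an upper bound $\rho_1<1$ for $\rho$. Taking the divergence of the last equation in (4), and using $\mathrm{div}\,s=0$, we find

$$\hat\Delta s=s*s+\hat\nabla\!\left(\frac{\hat\nabla\rho*s}{1-\rho}\right). \tag{23}$$

By (4) and (6), $|\hat\nabla\rho|\le2P$ and $|\hat\nabla\hat\nabla\rho|\le C(P^2+|s|)$. Hence

$$\hat\Delta|s|^2\ge\tfrac{19}{10}|\hat\nabla s|^2-C(P^2+|s|)|s|^2. \tag{24}$$

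By (4), $\hat\nabla s$ differs from its symmetric trace-free part $X$ by $O(P|s|)$. We now use the refined Kato argument of [18]. In a frame that diagonalizes $s$,

$$\sum_a\big(X_{abc}s^{bc}\big)^2\le|s|^2\sum_{a,b}X_{abb}^2\le\tfrac35|s|^2|X|^2 .$$

The last step follows from $X_{aaa}^2\le2\sum_{b\ne a}X_{abb}^2$ and $|X|^2\ge\sum_aX_{aaa}^2+3\sum_{a\ne b}X_{abb}^2$. Therefore

$$3\big|\hat\nabla|s|\big|^2\le\tfrac{19}{10}|\hat\nabla s|^2+CP^2|s|^2 .$$

Combining this with (24) and

$$\hat\Delta(|s|^2+\eta)^{1/4}\ge\tfrac14(|s|^2+\eta)^{-3/4}\Big(\hat\Delta|s|^2-3\big|\hat\nabla|s|\big|^2\Big)$$

proves (13).

### A.4 Higher derivatives

Suppose that $P\le2$ and $\mathcal D_0\le1$. Assume inductively that $|\hat\nabla^ls|\le C\sqrt{\mathcal D_0}$ for all $l<j$ on a sublevel set of $\rho$. Differentiate (23), and use (4) to eliminate derivatives of $\hat\nabla\rho$ and $P^2$. For $l\le j$ this gives

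$$\hat\Delta|\hat\nabla^ls|^2\ge|\hat\nabla^{l+1}s|^2-C|\hat\nabla^ls|^2-C\mathcal D_0 .$$

Take a cutoff $\zeta(\rho)$, whose gradient and Laplacian are bounded by (4) and (6). For large $C'$, the function $u=\zeta^2|\hat\nabla^js|^2+C'|\hat\nabla^{j-1}s|^2$ satisfies

$$\hat\Delta u\ge|\hat\nabla^js|^2-C\mathcal D_0 .$$

The maximum principle gives $u\le C\mathcal D_0$. This is the estimate of order $j$ on a smaller sublevel set, and (18) follows by induction.

## References

1. W. Israel, Phys. Rev. **164** (1967) 1776.
2. G. García-Moreno, *Causality as a guiding principle for physics beyond General Relativity*, PhD thesis (2025), arXiv:2510.18419.
3. C. Barceló, R. Carballo-Rubio, L. J. Garay and G. García-Moreno, Class. Quantum Grav. **42** (2025) 075020, arXiv:2410.08128.
4. C. Barceló, R. Carballo-Rubio and S. Liberati, *Generalized no-hair theorems without horizons*, arXiv:1901.06388.
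5. G. Raposo, P. Pani and R. Emparan, Phys. Rev. D **99** (2019) 104050, arXiv:1812.07615.
6. R. Geroch, J. Math. Phys. **11** (1970) 2580.
7. R. Beig and W. Simon, Commun. Math. Phys. **78** (1980) 75.
8. D. Kennefick and N. Ó Murchadha, Class. Quantum Grav. **12** (1995) 149.
9. H. Friedrich, *Static vacuum solutions from convergent null data expansions at space-like infinity*, arXiv:gr-qc/0606133.
10. V. Agostiniani and L. Mazzieri, *On the geometry of the level sets of bounded static potentials*, arXiv:1504.04563.
11. D. C. Robinson, Gen. Relativ. Gravit. **8** (1977) 695.
12. C. Cederbaum, A. Cogo, B. Leandro and J. P. dos Santos, arXiv:2403.14422.
13. D. Stern, J. Differential Geom. **122** (2022) 259.
14. F. Oronzio, arXiv:2208.06688.
15. W.-X. Shi, J. Differential Geom. **30** (1989) 223.
16. P. Li and R. Schoen, Acta Math. **153** (1984) 279.
17. Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., AMS (2011).
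18. R. Schoen, L. Simon and S.-T. Yau, Acta Math. **134** (1975) 275.
19. D. M. Zipoy, J. Math. Phys. **7** (1966) 1137; B. H. Voorhees, Phys. Rev. D **2** (1970) 2119.
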